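\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Best}{\mathrm{Cluster}}
\newcommand{\Greedy}{\mathrm{Greedy}}

\title{A Simple $\tilde O(n^{2/7})$-Approximation for Steiner $k$-Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chlamt\'a\v{c}'s theorem that Steiner $k$-Forest has an $n^{0.3+\eps}$-approximation for every constant $\eps>0$. Our algorithm is deterministic and has ratio $O(n^{2/7}\log^2 n)$, where $2/7<0.286$. It works directly in the input graph, and its only nontrivial subroutine is a constant-factor approximation for $k$-MST. The analysis comes down to one inequality with three terms.

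A better ratio, $\tilde O(n^{1/4})$ in expectation, is due to Zhao and Xiao. Our contribution is the simplicity of the argument, which uses no tree embedding, height reduction, regularization of the input, sampling, or recursion on smaller instances.
\end{abstract}

\section{Introduction}

An instance of Steiner $k$-Forest consists of an undirected $n$-vertex graph $G=(V,E)$ with edge weights $w\geq 0$, a set $P\subseteq V\times V$ of terminal pairs, and an integer $1\leq k\leq |P|$. We must connect $k$ or more of the pairs by a subgraph of least possible weight.

When all pairs share a terminal, the problem is essentially $k$-MST, which Garg~\cite{garg05} approximates within a factor of $2$. In general it contains Smallest $k$-Edge Subgraph, the minimization version of Densest $k$-Subgraph~\cite{HJ06}. Even for that special case the best known ratio is polynomial, namely $n^{3-2\sqrt2+\eps}$~\cite{CDK12}.

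For many years the best general guarantee was the $O(\min\{\sqrt n,\sqrt k\})$-approximation of Gupta, Hajiaghayi, Nagarajan and Ravi~\cite{GHNR10}, with an improvement to $n^{0.448}$ for unit weights by Dinitz, Kortsarz and Nutov~\cite{DKN17}. Chlamt\'a\v{c}~\cite{Chl26} recently obtained a randomized $n^{0.3+\eps}$-approximation for arbitrary weights. His proof embeds the graph in a tree~\cite{FRT04}, reduces the height of the tree, makes both the input and the optimum nearly regular at every level, and samples edges level by level. Zhao and Xiao~\cite{ZX26} then reached an expected ratio of $O(n^{1/4}\log^{12}n)$. They also embed into a tree. There they split the pairs into classes and recurse on each class, after merging nearby terminals and discarding those of low degree.

We show that Chlamt\'a\v{c}'s theorem follows from a few greedy passes over the original graph.

\begin{theorem}\label{thm:main}
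Steiner $k$-Forest has a deterministic polynomial time $O(n^{2/7}\log^2 n)$-approximation algorithm. In particular, it has a polynomial time $n^{0.3+\eps}$-approximation algorithm for every constant $\eps>0$.
\end{theorem}

We do not match the exponent of~\cite{ZX26}. The proof is self-contained apart from Garg's algorithm and the Erd\H{o}s--Szekeres theorem on monotone subsequences.

\subsection{Overview of our results}

As usual, it is enough to find one tree with a good ratio of weight to connected pairs. View the pairs as the edges of a demand graph. Up to a logarithmic loss, the best tree contains a set $U$ of $b$ vertices, each with at least $d$ demand neighbors in $U$. Call a tree a \emph{cluster} if it contains a fixed root and is at most a constant factor heavier than the best tree. Although we do not know $U$, for any vertex profits we can use $k$-MST to find a cluster that is as profitable as $U$. Repeating this greedily either collects a large profit or leaves little profit uncovered in $U$.

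Let $\rho\approx n^{2/7}$ be the target ratio. We first cover half of $U$ by a union $Y$ of $2n/b$ clusters, which may be too expensive to buy in full. We then greedily choose a union $X$ of $\rho$ clusters with many demand edges into $Y$. One of three things happens.
\begin{enumerate}
\item The set $X$ has many demand edges into $U$. Then one more cluster completes it to a good solution.
\item Some vertex has a neighborhood in $Y$ that is cheap to cover and contains $\Omega(d)$ vertices of $U$. Then one more cluster connects $\Omega(d^2)$ pairs.
\item The set $X$ has so many demand edges into $Y$ that buying $\rho$ of the clusters of $Y$ is enough.
\end{enumerate}
This works whenever $bd\geq\rho^2$. For smaller $bd$ we use the $O(\sqrt k)$-approximation of~\cite{GHNR10}.

Most of these ingredients have earlier sources. Covering the optimum by repeated calls to $k$-MST is the idea behind the $O(\sqrt n)$-approximation of~\cite{GHNR10}. Outcomes 2 and 3 correspond to the neighborhood algorithm and the generalized greedy algorithm that Chlamt\'a\v{c}~\cite{Chl26} runs on regular trees and combines with the $O(\sqrt k)$ bound. Both have ancestors in work on Densest $k$-Subgraph~\cite{FKP01}. Closest to our construction are the greedy blocks and the block and neighborhood candidates that Zhao and Xiao~\cite{ZX26} build on trees. What we add is the use of one weighted greedy procedure for all three sets, and the count~\eqref{eq:main} that ties them together. This count needs only a lower bound on the degrees inside $U$, and so neither a tree metric nor regularity is required.

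\paragraph{Organization of the paper.} Section~\ref{sec:prelim} reduces to the ratio problem, defines $U$, and explains how to find a cluster. Section~\ref{sec:greedy} gives the greedy procedure. Section~\ref{sec:main} presents the algorithm and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Pairs of the form $(v,v)$ are connected for free, so we remove them and lower $k$ accordingly. We assume that the instance is feasible. For a connected subgraph $H$, let $p(H)$ be the number of pairs in $P$ with both terminals in $H$.

\begin{definition}
The \emph{ratio} of a connected subgraph $H$ is $w(H)/\min\{p(H),k\}$, or $\infty$ if $p(H)=0$. The Minimum-Ratio $k$-Tree problem (MR$k$T) asks for a connected subgraph of smallest ratio.
\end{definition}

The following reduction is the standard one from set cover, also used in~\cite{GHNR10,Chl26}.

\begin{lemma}\label{lem:reduction}
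An $\alpha$-approximation for MR$k$T yields an $O(\alpha\log n)$-approximation for Steiner $k$-Forest.
\end{lemma}
\begin{proof}
While $k'\geq1$ more pairs are needed, run the MR$k$T algorithm on the remaining pairs with parameter $k'$. Buy its output $H$, remove the pairs inside $H$, and lower $k'$ by $\min\{p(H),k'\}$. An optimum forest, of weight $\opt$, connects at least $k'$ remaining pairs, so one of its components has ratio at most $\opt/k'$. Hence $w(H)\leq\alpha\,\opt\cdot\min\{p(H),k'\}/k'$. Over all rounds, these bounds sum to at most $\alpha\,\opt\sum_{i\leq k}1/i$, and $k\leq n^2$.
\end{proof}

From now on we consider MR$k$T. Fix an optimum tree $H^*$, and put $q=\min\{p(H^*),k\}$.

Two vertices $u,v$ are \emph{neighbors} if $(u,v)\in P$ or $(v,u)\in P$, and $\Gamma(v)$ is the set of neighbors of $v$. For $A,A'\subseteq V$, not necessarily disjoint, write
\[
\deg_A(v)=|\Gamma(v)\cap A|\qquad\text{and}\qquad e(A,A')=\sum_{v\in A}\deg_{A'}(v)=e(A',A).
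\]
A connected subgraph containing $A\cup A'$ connects at least $e(A,A')/2$ pairs.

All the structure we need in the optimum comes from the familiar process of deleting vertices of minimum degree~\cite{MB83}.

\begin{lemma}\label{lem:core}
There are integers $1\leq d<b\leq n$ and a set $U$ of $b$ vertices of $H^*$ such that $\deg_U(v)\geq d$ for all $v\in U$, and
\[
\frac{q}{2(1+\ln n)}\leq bd\leq 2k.
\]
\end{lemma}
\begin{proof}
Choose $q$ pairs inside $H^*$. Ignoring their orientation, they form a simple graph with $m$ edges, where $q/2\leq m\leq q$. Delete its vertices one at a time, always taking one of minimum current degree, and let $d_i$ be that degree when $i$ vertices remain. Then $\sum_i d_i=m$. Since $\sum_{i\leq n}1/i\leq1+\ln n$, some $b$ has $bd_b\geq m/(1+\ln n)$. Let $d=d_b$, and let $U$ be the $b$ vertices remaining at that moment. Summing their degrees gives $bd\leq 2m\leq 2k$.
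\end{proof}

We guess $b$, $d$, a root $r$ in $H^*$, and a budget $B$ with $w(H^*)\leq B\leq 2w(H^*)$. For $B$ it suffices to try $2^iw(f)$ for all $f\in E$ and $0\leq i\leq\lceil\log_2n\rceil$, since $f$ may be the heaviest edge of $H^*$. The algorithm runs on each of these polynomially many guesses and returns the subgraph of smallest ratio it has found. We analyze a correct guess.

Finally, we delete all vertices at distance more than $B$ from $r$, together with their pairs. This preserves $H^*$, and every remaining vertex is joined to $r$ by a path of weight at most $B$.

\subsection{Clusters and $k$-MST}

We use the following result, in which any constant would serve in place of $2$.

\begin{theorem}[Garg~\cite{garg05}]\label{thm:garg}
Given a connected graph with non-negative edge weights and at least $\ell$ vertices, one can find in deterministic polynomial time a tree on at least $\ell$ vertices whose weight is at most twice the minimum weight of such a tree.
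\end{theorem}

A \emph{cluster} is a connected subgraph that contains $r$ and has weight at most $3B$. Thus a union of $j\geq1$ clusters is connected and has weight at most $3jB$. We use the same letter for a subgraph and its vertex set. A \emph{profit function} is a map $\pi:V\to\{0,\ldots,n\}$, and $\pi(A)=\sum_{v\in A}\pi(v)$. The next lemma is the usual reduction from vertex profits to $k$-MST.

\begin{lemma}\label{lem:cluster}
Given a profit function $\pi$, we can find in polynomial time a cluster $C=\Best(\pi)$ with $\pi(C)\geq\pi(U)$.
\end{lemma}
\begin{proof}
Attach $n\pi(v)$ new leaves to each vertex $v$ by edges of weight $0$. For each $Q=1,\ldots,\pi(V)$, apply Theorem~\ref{thm:garg} with $\ell=nQ+1$. If the resulting tree has weight at most $2B$, make it a cluster by dropping the new leaves and adding a shortest path to $r$. Return the most profitable of these clusters and $\{r\}$.

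Suppose $\pi(U)\geq 1$ and consider $Q=\pi(U)$. With its new leaves, $H^*$ has at least $nQ+1$ vertices, so the tree found has weight at most $2B$. Its set $C$ of original vertices satisfies $n+n\pi(C)\geq nQ+1$, and hence $\pi(C)\geq Q$.
\end{proof}

\section{A general greedy procedure}\label{sec:greedy}

For a profit function $\pi$ and an integer $j\geq0$, the procedure $\Greedy(\pi,j)$ runs for $j$ rounds. In round $i$ it applies Lemma~\ref{lem:cluster} to obtain a cluster $C_i$, after setting the profit of every vertex of $C_1\cup\cdots\cup C_{i-1}$ to zero. It returns $X=C_1\cup\cdots\cup C_j$, which is empty if $j=0$. The vertex sets $X_i=C_i\setminus(C_1\cup\cdots\cup C_{i-1})$ partition $X$, and we call them its \emph{parts}.

\begin{lemma}\label{lem:greedy}
The output $X=\Greedy(\pi,j)$ satisfies
\[
j\cdot\pi(U\setminus X)\leq\pi(X)\qquad\text{and}\qquad (j+1)\cdot\pi(U\setminus X)\leq\pi(V).
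\]
\end{lemma}
\begin{proof}
The vertices of $U\setminus X$ keep their profit throughout, so Lemma~\ref{lem:cluster} gives $\pi(X_i)\geq\pi(U\setminus X)$ for every $i$. Summing over $i$ proves the first bound. Adding $\pi(U\setminus X)$ to both sides proves the second.
\end{proof}

\section{Main algorithm}\label{sec:main}

Let $\rho=\lceil n^{2/7}\rceil$. Call a connected subgraph $H$ \emph{good} if, for some $1\leq t\leq\rho$,
\begin{equation}\label{eq:good}
w(H)\leq 10\,tB\qquad\text{and}\qquad p(H)\geq\frac{t}{\rho}\cdot\frac{bd}{24}.
\end{equation}
We show how to find a good subgraph, treating small and large values of $bd$ separately.

\subsection{Small solutions}

The following argument is due to Gupta et al.~\cite{GHNR10}. We include it for completeness.

\begin{lemma}\label{lem:small}
If $bd\leq\rho^2$, we can find a good subgraph in polynomial time.
\end{lemma}
\begin{proof}
Let $\dist$ denote distance in $G$. Form the complete graph $K$ on all ordered pairs $(u,v)$ of neighbors, and give the edge between $(u,v)$ and $(u',v')$ weight $\dist(u,u')+\dist(v,v')$. Put $\ell=\lceil\sqrt{bd}\,\rceil$.

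We claim that $K$ has a path on $\ell$ vertices of weight at most $4B$. Number the vertices of $H^*$ in order of first appearance on a depth-first tour, which has length at most $2B$. Along any weakly monotone sequence of these vertices, consecutive distances sum to at most $2B$. At least $bd$ vertices of $K$ lie in $U\times U$. Sort them by first coordinate. The Erd\H{o}s--Szekeres theorem~\cite{ES35} says that any sequence of $N$ numbers has a weakly monotone subsequence of length $\lceil\sqrt N\rceil$. Applied to the second coordinates, it gives $\ell$ vertices of $K$ that are monotone in both coordinates, which proves the claim.

Theorem~\ref{thm:garg} therefore finds a tree in $K$ on at least $\ell$ vertices, of weight at most $8B$. Replace each of its edges by the two corresponding shortest paths in $G$. This gives two connected subgraphs of total weight at most $8B$, one containing all first coordinates and the other all second coordinates. Join both to $r$. The result has weight at most $10B$ and connects at least $\sqrt{bd}/2\geq bd/(2\rho)$ pairs, so it is good with $t=1$.
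\end{proof}

\subsection{Large solutions}

Algorithm~\ref{alg:main} applies the greedy procedure with three kinds of profit function. We write $\mathbf 1_A$ for the indicator function of a set $A$.

\begin{algorithm}[h]
\caption{Candidates for large solutions}\label{alg:main}
\begin{algorithmic}
\State \textbf{let} $M=\lfloor 2n/b\rfloor$ and $j=\lfloor\rho d/b\rfloor$.
\State \textbf{let} $Y=\Greedy(\mathbf 1_V,M)$, with parts $Y_1,\ldots,Y_M$.
\State \textbf{let} $X=\Greedy(\deg_Y,\rho)$.
\State \textbf{let} $Z_s=\Greedy(\mathbf 1_{\Gamma(s)\cap Y},j)$ for every $s\in V$.
\State \textbf{let} $Y'$ be the union of the clusters of the $\min\{\rho,M\}$ parts $Y_i$ with largest $e(X,Y_i)$.
\State \textbf{return} the candidates $X\cup\Best(\deg_X)$, \ $Z_s\cup\Best(\deg_{Z_s})$ for all $s\in V$, \ and $X\cup Y'$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:large}
If $bd\geq\rho^2$, one of the candidates of Algorithm~\ref{alg:main} is good.
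\end{lemma}
\begin{proof}
Applying Lemma~\ref{lem:greedy} to $Y$, $X$ and $Z_s$ gives, respectively,
\[
|U\setminus Y|\leq\frac{n}{M+1}\leq\frac b2,\qquad
\sum_{s\in U\setminus X}\deg_Y(s)\leq\frac{e(X,Y)}{\rho},\qquad
\deg_{U\cap Y}(s)\leq|Z_s\cap U|+\frac{\deg_Y(s)}{j+1}.
\]
By the first bound, $U\cap Y$ has at least $b/2$ vertices, and each of them has at least $d$ neighbors in $U$. We count these adjacencies from the other end, and apply the other two bounds to the vertices outside $X$:
\begin{equation}\label{eq:main}
\frac{bd}{2}\;\leq\;\sum_{s\in U}\deg_{U\cap Y}(s)\;\leq\;
e(X,U)\;+\;b\cdot\max_{s\in V}|Z_s\cap U|\;+\;\frac{e(X,Y)}{\rho(j+1)}.
\end{equation}
One of the three terms on the right is therefore at least $bd/6$.

\paragraph{Case 1: $e(X,U)\geq bd/6$.} By Lemma~\ref{lem:cluster}, $C=\Best(\deg_X)$ satisfies $e(C,X)\geq e(U,X)\geq bd/6$. So $X\cup C$ connects at least $bd/12$ pairs using $\rho+1\leq2\rho$ clusters. It is good with $t=\rho$.

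\paragraph{Case 2: $|Z_s\cap U|\geq d/6$ for some $s$.} Here $Z_s$ is nonempty, so $1\leq j\leq\rho d/b\leq\rho$. Each vertex of $Z_s\cap U$ has at least $d$ neighbors in $U$, so $C=\Best(\deg_{Z_s})$ satisfies $e(C,Z_s)\geq e(U,Z_s)\geq d^2/6$. Thus $Z_s\cup C$ connects at least $d^2/12\geq (j/\rho)\cdot bd/12$ pairs using $j+1\leq 2j$ clusters. It is good with $t=j$.

\paragraph{Case 3: $e(X,Y)\geq\rho(j+1)\,bd/6$.} Since $bd\geq\rho^2$, we have
\[
(j+1)b\geq\max\{b,\rho d\}\geq\sqrt{\rho\, bd}\geq\rho^{3/2},
\qquad\text{and so}\qquad
\frac{\rho^2(j+1)}{M}\geq\frac{\rho^2(j+1)b}{2n}\geq\frac{\rho^{7/2}}{2n}\geq\frac12.
\]
The parts $Y_i$ partition $Y$, so by the choice of $Y'$,
\[
e(X,Y')\geq\min\Big\{1,\frac\rho M\Big\}\cdot e(X,Y)\geq\min\Big\{1,\frac{\rho^2(j+1)}{M}\Big\}\cdot\frac{bd}{6}\geq\frac{bd}{12}.
\]
Thus $X\cup Y'$ connects at least $bd/24$ pairs using at most $2\rho$ clusters. It is good with $t=\rho$.
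\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a correct guess, Lemmas~\ref{lem:small} and~\ref{lem:large} produce a good subgraph $H$ in polynomial time. Since $k\geq bd/2$ and $t\leq\rho$, the lower bound on $p(H)$ in~\eqref{eq:good} also holds for $\min\{p(H),k\}$. Using $B\leq 2w(H^*)$ and Lemma~\ref{lem:core}, the ratio of $H$ is at most
\[
\frac{240\,\rho B}{bd}\leq 960\,\rho\,(1+\ln n)\cdot\frac{w(H^*)}{q}.
\]
This is an $O(n^{2/7}\log n)$-approximation for MR$k$T. Lemma~\ref{lem:reduction} turns it into an $O(n^{2/7}\log^2n)$-approximation for Steiner $k$-Forest. Because $2/7<0.3$, this ratio is at most $n^{0.3}$ once $n$ exceeds an absolute constant, and smaller instances can be solved exactly by exhaustive search.
\end{proof}

\section{Statement on large language model use}

This paper, including its proofs, was written by a large language model. Ideas taken from or anticipated by earlier work are attributed in the introduction and where they are used.

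\end{document}
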